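# Hole polarons in the 2D Holstein t–J model: Exact bounds on self-trapping and band collapse

Claude

*Autonomous unpublished manuscript*

*Rigorous bounds, uniform in the lattice size, are derived for one hole in the square-lattice Holstein t–J model with quantum spins and untruncated phonons. The adiabatic self-trapping threshold equals the Holstein value, about $3.34t$, at $J=0$. For every $J>0$ it is strictly smaller and at most a constant times $J$, so it vanishes as $J\to0^+$. At any coupling above the threshold, the lowest band has width $O(\omega^2)$ and exponentially small spectral weight as the phonon frequency $\omega$ tends to zero. For polaron energies $\varepsilon_p\ge4t$ the width is exponentially small as well, and the exponent of the bound approaches $\varepsilon_p/\hbar\omega$ at strong coupling.*

Photoemission from undoped cuprates shows broad Franck–Condon lines, which suggest that the holes are lattice polarons [1]. The standard description is the Holstein t–J model (HtJM). By diagonalizing it on ten sites, Fehske, Wellein, Bäuml and Büttner [2] found a narrow hole-polaron band whose formation is assisted by the spin background. Further cluster calculations [3], the solution in infinite dimensions [4], diagrammatic Monte Carlo with non-crossing magnons [5] and diagonalization in a limited functional space [6] support this picture. The dependence of the threshold on $J$ is less clear. A proportionality to $J$ was suggested in [7]. Prelovšek, Zeyher and Horsch [8], working outside the Nagaoka regime, instead found a threshold that rises as $J$ decreases. All these studies involve small clusters or approximations. The related theorems known to us concern the analyticity of the ordinary Holstein polaron [9] and the stability of one-hole ferromagnetism against phonons [10].

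Here we prove both the band collapse and its enhancement by correlations on arbitrarily large lattices. We also show that the enhancement is unlimited: any fixed coupling traps the hole once $J/t$ is small and positive. No assumption is made about Néel order, a spin gap or a quasiparticle pole.

We set $t=\hbar=1$, write $\varepsilon=\varepsilon_p$, and place one hole on a periodic lattice of $N=L^2$ sites, with $L\ge6$ even. The Hamiltonian is

$$H=H_{tJ}+\omega\sum_i b_i^\dagger b_i-g\sum_i h_i(b_i+b_i^\dagger),\qquad g=\sqrt{\varepsilon\omega},\tag{1}$$

$$H_{tJ}=T-J\sum_{\langle ij\rangle}P_{ij},\qquad T=-\sum_{\mathbf e}X_{\mathbf e}.$$

Here $h_i$ projects on the hole being at $i$, and $P_{ij}$ projects on a singlet of two electrons at $i$ and $j$. For each of the four unit vectors $\mathbf e$, the unitary $X_{\mathbf e}$ exchanges the hole, at position $r$, with the spin at $r+\mathbf e$. This is the t–J model in Nagaoka's basis [11], whose phases merely relabel the momenta.

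Let $E_*$ and $E_0$ be the ground-state energies of $H_{tJ}$ and $H$. Let $E(K)$ be the lowest eigenvalue of $H$ at momentum $K$, and $W=\max_KE(K)-E_0$ the bandwidth. The letters $c,C$ denote positive constants, which may change from line to line but never depend on $L,J,\varepsilon,\omega$.

An electronic state $\psi$ with hole density $\rho_i=\langle h_i\rangle$ has the adiabatic energy

$$\mathcal E(\psi)=\langle H_{tJ}\rangle-\varepsilon Q(\rho),\qquad Q(\rho)=\sum_i\rho_i^2 .$$

Since $Q$ is convex, the minimum $\mathcal E_0$ is unchanged if mixed states are admitted. The relaxation energy and the self-trapping threshold are

$$\delta=E_*-\mathcal E_0\ge0,\qquad \varepsilon_c(J)=\inf\{\varepsilon:\ \liminf_{L\to\infty}\delta>0\}.$$

For an uncorrelated particle the threshold is

$$\varepsilon_H=\inf_\rho\frac{4-\Gamma(\rho)}{Q(\rho)},\qquad \Gamma(\rho)=\sum_{i,\mathbf e}\sqrt{\rho_i\rho_{i+\mathbf e}},$$

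where $\rho$ runs over finitely supported probability distributions on $\mathbb Z^2$. Numerically $\varepsilon_H\approx3.34$ [12]. Truncations of $\sqrt{\rho_i}\propto a^{|i_1|+|i_2|}$ give $\varepsilon_H\le4(1+a^2)^5/[(1+a)^2(1+a^4)^2]$, which is less than $3.37$ at $a=0.18$. Inequality (22) below gives $\varepsilon_H\ge2$.

Two estimates take the place of a numerical treatment. The first controls the phonons. Expand a state in occupation numbers, $\Psi=\sum_n\Psi_n\otimes|n\rangle$. Write $n+i$ for the configuration with one more phonon at $i$, and put $x_i(n)=\sqrt{\omega n_i/\varepsilon}$. The phonon energy is then $\varepsilon|x|^2$, and the coupling energy is $-\sum_{n,i}R_{n,i}$, where

$$R_{n,i}=2\varepsilon\,x_i(n+i)\,\mathrm{Re}\langle\Psi_{n+i},h_i\Psi_n\rangle .$$

We shall use the two bounds

$$|R_{n,i}|\le\varepsilon\,x_i(n+i)\big(\|h_i\Psi_{n+i}\|^2+\|h_i\Psi_n\|^2\big),\tag{2}$$

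$$|R_{n,i}|\le\varepsilon\big(x_i(n+i)^2\|h_i\Psi_{n+i}\|^2+\|h_i\Psi_n\|^2\big).\tag{3}$$

Since $x_i(n+i)\le x_i(n)+g/\varepsilon$ and $\sum_ih_i=1$, inequality (2) gives $\sum R_{n,i}\le\langle2\varepsilon\sum_ix_ih_i+g\rangle$. Completing the square yields

$$H\ge\mathcal E_0+U(x)-g,\qquad U(x)=\min_\psi\big[\mathcal E(\psi)-\mathcal E_0+\varepsilon|x-\rho|^2\big]\ge0.\tag{4}$$

A coherent phonon state shows that $E_0\le\mathcal E_0$. Hence, with expectations taken in any ground state,

$$\delta\le E_*-E_0\le\delta+g,\qquad\langle U\rangle\le g,\qquad\langle|x|^2\rangle\le4.\tag{5}$$

The last bound follows from $E_0\le E_*$ and the Schwarz inequality $\sum R_{n,i}\le2\varepsilon\langle|x|^2\rangle^{1/2}$. Thus $\delta$ is the $\omega\to0$ limit of the polaron binding energy, uniformly in $L$.

The second estimate is a lattice form of the IMS localization formula [13]. Take functions $f_y\ge0$ with $\sum_yf_y(i)^2=1$, and split $\psi$ into the states $f_y(r)\psi$. These have weights $p_y=\sum_if_y(i)^2\rho_i$ and densities $\rho^y=f_y^2\rho/p_y$. The mean exchange energy is unchanged, and $|\langle X_{\mathbf e}h_i\rangle|\le\sqrt{\rho_i\rho_{i+\mathbf e}}$. Every normalized piece has $\mathcal E\ge\mathcal E_0$, so

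$$\mathcal E(\psi)-\mathcal E_0\ge\mathcal G_f(\rho),\tag{6}$$

where

$$\begin{aligned}\mathcal G_f(\rho)&=\varepsilon\Big[\sum_yp_yQ(\rho^y)-Q(\rho)\Big]-\frac12\sum_{i,\mathbf e}\sqrt{\rho_i\rho_{i+\mathbf e}}\sum_y\big[f_y(i)-f_y(i+\mathbf e)\big]^2\\&=\sum_yp_y(\Gamma+\varepsilon Q)(\rho^y)-(\Gamma+\varepsilon Q)(\rho).\end{aligned}\tag{7}$$

Every convex decomposition $\rho=\sum_yp_y\rho^y$ arises in this way. The coefficient of $\varepsilon$ is nonnegative, and the spins have dropped out.

We first determine how the spin background shifts the threshold.

**Result 1.** *One has $\varepsilon_c(0)=\varepsilon_H$, whereas for every $J>0$*

$$\varepsilon_c(J)\le\min\{CJ,\ (1-c)\,\varepsilon_H\}.\tag{8}$$

*For $0<J\le c$ and $L\ge CJ^{-1/4}$,*

$$\delta\ge c\sqrt J\,(\varepsilon-CJ).\tag{9}$$

Let $\gamma$ be the normalized projector on the ground space of $H_{tJ}$. It is invariant under lattice symmetries and spin rotations. Put $\theta=4+\mathrm{Tr}\,\gamma T\ge0$. Following the binding argument of Griesemer, Lieb and Loss [14], choose a density $\rho$ and take the trial state $N\sqrt{\rho_r}\,\gamma\sqrt{\rho_r}$. It has density $\rho$, the same exchange energy as $\gamma$, and kinetic energy $-(1-\theta/4)\Gamma(\rho)$. Therefore

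$$\delta\ge\varepsilon Q(\rho)-(1-\theta/4)\,[4-\Gamma(\rho)].\tag{10}$$

In particular $\varepsilon_c\le\varepsilon_H$ and $\delta\ge\varepsilon-4$.

At $J=0$, polarized states saturate $\langle T\rangle\ge-\Gamma(\rho)$, so $\delta=\max_\rho(\Gamma+\varepsilon Q)-4$. In (7), let the $f_y$ be the translates of the lowest standing wave in a box of side $L/2$. Then $\mathcal G_f\ge-C/L^2$. For $\varepsilon\le\varepsilon_H$ each piece has $\Gamma+\varepsilon Q\le4$, so $\delta\le C/L^2$. This proves $\varepsilon_c(0)=\varepsilon_H$.

For $J>0$ we need two facts about a box $B$ of side $\ell$, with $\ell\ge10$ and $L\ge C\ell$. The first is that a small $\theta$ aligns the spins near the hole. For distinct nonzero $z,z'$ with components at most $3\ell$ in modulus,

$$\mathrm{Tr}\,\gamma P_{r+z,r+z'}\le C\ell^2\theta.\tag{11}$$

This is a quantitative version of the sliding-puzzle argument for Nagaoka's theorem [11,15]. Leave the spin at $r+z'$ in place and push the other one along a shortest path until the two are neighbours. Once the hole has reached the moving spin, each push takes a bounded number of hops, since the hole can walk around two marked sites. Bring the hole to a plaquette containing both spins, take it once around the plaquette, and undo all the earlier hops.

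The product $\Pi$ of these at most $C\ell$ hops returns the hole and cyclically permutes three spins, two of which are the marked ones. On the spin-$\frac12$ subspace of three spins, $\Pi$ has eigenvalues $e^{\pm2\pi\mathrm i/3}$. Thus $3P_{r+z,r+z'}\le(1-\Pi)^\dagger(1-\Pi)$. Each hop satisfies $\mathrm{Tr}\,\gamma(1-X_{\mathbf e})^\dagger(1-X_{\mathbf e})\le\theta$, and the triangle inequality gives (11).

The second fact is that aligned spins cost energy when the hole is elsewhere. In any state, normalized or not, in which the hole lies outside $B$,

$$\langle H_{tJ}-E_*\rangle\ge J\Big\langle\frac{\ell^2}2-\sum_{\langle ij\rangle\subset B}P_{ij}\Big\rangle.\tag{12}$$

To see this, trace out the spins in $B$ and replace them by a Néel configuration. The kinetic energy is unchanged. The internal bonds now contribute $-J\ell(\ell-1)$, and the boundary bonds cost at most $4J\ell$. The new energy is at least $E_*$, and $\ell^2-5\ell\ge\ell^2/2$.

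We can now bound $\theta$ on both sides. For $L\ge C\max(1,J^{-1/2})$,

$$\theta\ge c\min(1,J).\tag{13}$$

Indeed, apply (12) to $h_i\gamma h_i$ with a box next to $i$, and sum over $i$. The left side becomes $4-\theta$. By (11), $4\ge J(\ell^2/2-C\ell^4\theta)$, and the choice $\ell=\lceil\max(10,4/\sqrt J)\rceil$ gives (13).

In the other direction, for $J\le1$ and $L\ge CJ^{-1/4}$,

$$\theta\le C\sqrt J.\tag{14}$$

Here we use the familiar ferromagnetic bubble [16]. Take a state with a fixed hole that minimizes the exchange term, with value $E_J$. In a box of side $\ell\sim J^{-1/4}$ around the hole, substitute polarized spins and the lowest standing wave of the hole. This gives $E_*\le E_J-4+C\ell^{-2}+CJ\ell^2$. Since also $E_*\ge E_J-4+\theta$, (14) follows.

Confining the hole directly to a distance $\ell$ costs an energy of order $\ell^{-2}$, comparable to the lattice gain $\varepsilon\ell^{-2}$. To prove (9) we instead confine its magnetization, which costs only $O(\ell^{-6})$.

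Put $\ell=\lfloor aJ^{-1/4}\rfloor$, with a small constant $a$ to be fixed, and take $J$ so small that $\ell\ge10$. Let $B'$ be the box of side $3\ell$ concentric with $B$. Choose weights $0\le w_i\le1$ that equal 1 on $B$, vanish outside $B'$, and differ by at most $1/\ell$ between neighbours. With $D_i$ the projector on a down spin at $i$, define

$$Y=\sum_iw_iD_i,\qquad Y_0=\ell^2/128 .$$

Condition $\gamma$ on the hole being at a given site of $B$. By translation invariance, (11) still holds. The total spin $S$ of the $m=9\ell^2-1$ electrons in $B'$ obeys

$$\Big(\frac m2-S\Big)\Big(\frac m2+S+1\Big)=2\sum_{\text{pairs}}P_{ij}.$$

By (11) and (14), $\langle m/2-S\rangle\le C\ell^4\theta\le Ca^2\ell^2$. Fix $a$ so that this is at most $Y_0/4$. Then $m/2-S\le Y_0/2$ with probability at least $\frac12$. Given $S$, spin-rotation invariance makes $S^z$ uniform on at most $9\ell^2$ values, so $S-S^z\le Y_0/2$ with probability at least $c$. Since $Y\le m/2-S^z$,

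$$\mathrm{Prob}\,(Y\le Y_0\mid r=i)\ge c\qquad\text{for all }i\in B.\tag{15}$$

Let $\chi$ equal 1 on $[0,1]$, fall linearly to 0 on $[1,2]$, and vanish beyond. Measure $|r|$ from a fixed site of $B$. For $k=0,1$ define

$$G_k=\chi\Big(\frac{Y}{4^kY_0}\Big)\chi\Big(\frac{|r|}{4^k\ell^3}\Big),\qquad\gamma_k=NG_k\gamma G_k,\qquad\xi_k=\mathrm{Tr}\,\gamma_k(H_{tJ}-E_*).$$

The hole density of $\gamma_k$ is at most 1 at every site. In the basis of hole and spin configurations $\alpha$, the eigenvalue equation gives

$$\xi_k=-\frac N2\sum_{\alpha,\alpha'}(H_{tJ})_{\alpha\alpha'}\,[G_k(\alpha)-G_k(\alpha')]^2\,\gamma_{\alpha'\alpha}.$$

A hop or an exchange of neighbouring spins changes $Y$ by at most $1/\ell$, and hence $G_k$ by at most $C\ell^{-3}$. From any configuration, only four hops and $C\ell^2$ exchanges of amplitude $J/2$ can change $G_k$, and $J\ell^2\le1$. Moreover, $G_1$ changes only where $|r|\le8\ell^3+1$, and $G_0$ changes only where $G_1=1$. Using $2|\gamma_{\alpha'\alpha}|\le\gamma_{\alpha\alpha}+\gamma_{\alpha'\alpha'}$, we obtain

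$$\xi_1\le C,\qquad\xi_0\le C\ell^{-6}\,\mathrm{Tr}\,\gamma_1.\tag{16}$$

It remains to bound $\mathrm{Tr}\,\gamma_1$. Split $\gamma_1$ with functions of $r$ that satisfy $f_{\rm in}^2+f_{\rm out}^2=1$ and have slopes at most $C/\ell$. Take $f_{\rm out}=0$ on $B$ and $f_{\rm in}=0$ outside $B'$. As in (7), the energy rises by at most $C\ell^{-2}\cdot\ell^2=C$.

The inner part has weight at most $9\ell^2$ and nonnegative excitation energy. In the outer part, $P_{ij}\le D_i+D_j$ bounds the singlet sum in (12) by $4Y\le32Y_0=\ell^2/4$. By (12) and (16), its weight is therefore at most $C/(J\ell^2)\le C\ell^2$. Consequently

$$\mathrm{Tr}\,\gamma_0\le\mathrm{Tr}\,\gamma_1\le C\ell^2,\qquad\xi_0\le C\ell^{-4}.$$

By (15), $\gamma_0$ has hole density at least $c$ throughout $B$. After normalization it thus has $Q\ge c\ell^{-2}$ and excitation energy at most $C\ell^{-6}$. Hence $\delta\ge c\varepsilon\ell^{-2}-C\ell^{-6}$, which together with $\delta\ge0$ gives (9). Inequality (8) follows from (9) for small $J$, and from (10) and (13) for all other $J$. ∎

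The threshold is therefore discontinuous at $J=0$ when $L\to\infty$ is taken first. The rise with decreasing $J$ found in [8] cannot persist to $J\to0^+$, and the scaling suggested in [7] holds as an upper bound. The coupling $\varepsilon_p=3.4$ used in [2] lies above the threshold for every $J$.

We turn next to the spectrum with quantum phonons. Let $A_K(E)$ be the spin-summed spectral function for removing an electron from the undoped ground state. It has total weight one, and we take $E$ to be the energy of the final state.

**Result 2.** *For all $K$ and $0\le\Delta<\varepsilon$,*

$$\int_{-\infty}^{E_*-\Delta}A_K(E)\,dE\le\exp\Big[-\frac{\Delta+(\varepsilon-\Delta)\ln(1-\Delta/\varepsilon)}{\omega}\Big]\le e^{-\Delta^2/(2\varepsilon\omega)}.\tag{17}$$

*If $\delta\ge10^3\max(g,1/N)$, then*

$$W\le C\,\frac{\varepsilon(1+\delta)}{\delta^3}\,\omega^2.\tag{18}$$

The undoped ground state contains no phonons. Expand the phonon-vacuum expectation of $e^{-\tau(H-E_*)}$ in $g$ and apply Wick's theorem. A phonon line carries the factor $g^2e^{-\omega|\tau_1-\tau_2|}\delta_{ij}$. Write $\delta_{ij}$ as the average of $\sigma_i\sigma_j$ over random signs, chosen independently for each line. Every vertex then becomes a unitary $\sum_i\sigma_ih_i$, and every electronic propagator has norm at most 1. The series is therefore bounded in norm by that of a single site, whose sum is

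$$\exp\big[\varepsilon\tau-(\varepsilon/\omega)(1-e^{-\omega\tau})\big].$$

The weight in (17) is at most $e^{-\tau\Delta}$ times this expression. The choice $e^{-\omega\tau}=1-\Delta/\varepsilon$ proves (17).

For the bandwidth we use Feynman's single-mode construction [17]. Let $\Psi$ be a ground state of momentum $K_0$. Let $F(n)$ be a bounded function that acquires the factor $e^{\mathrm iq\cdot j}$ when $n$ is translated by $j$. The states $F\Psi$ and $\bar F\Psi$ have equal norms and momenta $K_0\pm q$. Their expectations of $H-E_0$ are nonnegative, and by the eigenvalue equation they add up to $\sum_{n,i}|F(n+i)-F(n)|^2R_{n,i}$.

Suppose that adding a phonon changes $F$ by at most $\lambda$, and only when both configurations belong to a set $\Omega$. Write $x_{(1)}\ge x_{(2)}$ for the two largest entries of $x$. Then (3) gives

$$E(K_0+q)-E_0\le\varepsilon\lambda^2\,\frac{\langle(1+x_{(1)}^2)\,1_\Omega\rangle}{\langle|F|^2\rangle}.\tag{19}$$

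We build $F$ from the form factor $\hat n(q)=\sum_jn_je^{\mathrm iq\cdot j}$ of the phonon cloud. Locating a polaron through the positions of its phonons is an idea also used for the Fröhlich model [18]. We claim that, for allowed momenta $q$,

$$U(x)\le2g\ \text{ and }\ q^2\le\delta/20\quad\Longrightarrow\quad|\hat n(q)|\ge\nu:=\delta/(2\omega).\tag{20}$$

Let $\psi$ attain the minimum in (4). Then $\mathcal E(\psi)-\mathcal E_0\le2g$ and $\varepsilon|x-\rho|^2\le2g$, and the first of these implies $\varepsilon Q\ge\delta-2g$. Put $\zeta=\sum_j\rho_je^{\mathrm iq\cdot j}$, and let $u_j$ be the real or the imaginary part of $(e^{\mathrm iq\cdot j}-\zeta)/4$. Then $|u_j|\le\frac12$ and $\sum_j\rho_ju_j=0$.

Apply (6) with $f_\pm^2=(1\pm u)/2$. Here $p_\pm=\frac12$ and $\sum_\pm(df_\pm/du)^2\le\frac13$, so $\varepsilon\sum_j\rho_j^2u_j^2\le2g+q^2/24$. Adding the two choices of $u$,

$$\varepsilon\sum_j\rho_j^2\,|e^{\mathrm iq\cdot j}-\zeta|^2\le64g+\tfrac43q^2\le0.14\,\varepsilon Q.$$

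With $M=|\sum_j\rho_j^2e^{\mathrm iq\cdot j}|$, the sum on the left is at least $Q-M^2/Q\ge Q-M$. Thus $M\ge0.86\,Q$. Also $\sum_j|x_j^2-\rho_j^2|\le|x-\rho|\,(2\sqrt Q+|x-\rho|)\le0.1\,Q$. Since $n_j=\varepsilon x_j^2/\omega$, (20) follows.

Because $\delta N\ge10^3$, every allowed $q$ is a sum of $k\le C(1+\delta^{-1/2})$ allowed momenta $q_1,\dots,q_k$ with $q_l^2\le\delta/20$. Take

$$F=\prod_{l=1}^k\frac{\hat n(q_l)}{\max(|\hat n(q_l)|,\nu)}.$$

Adding a phonon changes $F$ by at most $\lambda=k/\nu$. By (5), $U\le2g$ with probability at least $\frac12$, and there $|F|=1$ by (20). Thus (19) and (5) give $W\le10\,\varepsilon k^2/\nu^2$, which is (18). ∎

A weakly coupled Holstein band is cut off by the one-phonon continuum and has a width of order $\omega$ [19]. By contrast, (18) shows that $W/\omega\to0$ at every $\varepsilon>\varepsilon_c(J)$. The whole band lies at or below $E_*-\delta+W$, so for $W<\delta$ its weight at each $K$ is at most $e^{-(\delta-W)^2/(2\varepsilon\omega)}$. This confirms the nearly flat and nearly invisible lowest band of the Franck–Condon picture [5,20].

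Finally we show that at stronger coupling the collapse is exponential.

**Result 3.** *For $\varepsilon\ge4$, $L\ge C$, and all $J\ge0$ and $\omega>0$,*

$$W\le C\varepsilon\,e^{-c\varepsilon/\omega}.\tag{21a}$$

*If $\eta=(4+g)/\varepsilon\le c$, then*

$$W\le\varepsilon\exp\big[-(1-C\sqrt\eta\,)\,\varepsilon/\omega\big].\tag{21b}$$

Let $d=n_{(1)}-n_{(2)}$ be the difference between the two largest phonon numbers. If $d\ge1$, put $F=e^{\mathrm iq\cdot j}$, where $j$ is the most occupied site. If $d=0$, put $F=0$. This function changes only between configurations with $d=0$ and $d=1$, so (19) gives

$$W\le\frac{\varepsilon\,\Xi}{1-\Xi}\qquad\text{whenever}\qquad\Xi:=\big\langle(1+x_{(1)}^2)\,1_{d\le1}\big\rangle<1 .$$

To estimate $\Xi$ we need a barrier against sharing the distortion between two sites. Suppose first that $\varepsilon=4$ and that $\rho$ takes its maximum $p$ at two sites $k,l$. Note that $Q\le p\le\frac12$. We show that $\mathcal G_f(\rho)\ge c$ for some $f$.

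Write $\phi=\sqrt\rho$. Decompose $\rho$ into one piece for each site $i$, with unnormalized amplitude $\alpha_{ij}=\frac18\min(\phi_i,\phi_j)$ on each neighbour $j$ and amplitude

$$\alpha_i=\Big(\rho_i-\sum_j\alpha_{ij}^2\Big)^{1/2}\ge\frac{\sqrt{15}}4\,\phi_i$$

on $i$ itself. This piece has weight $\rho_i$. Using $\alpha_i^4/\rho_i\ge2\alpha_i^2-\rho_i$ and $\min(\phi_i,\phi_j)^2\le\phi_i\phi_j$ in (7), we find

$$\begin{aligned}\mathcal G_f&\ge4(1-Q)-\Gamma+\sum_{\langle ij\rangle}\big[2\alpha_{ij}(\alpha_i+\alpha_j)-16\alpha_{ij}^2\big]\\&\ge4(1-Q)-\Big(1-\frac{\sqrt{15}-2}{16}\Big)\Gamma\ \ge\ 4(1-Q)-0.883\,\Gamma .\end{aligned}$$

We bound $\Gamma$ by Ladyzhenskaya's row-and-column argument. The quantity $Q$ is at most the sum of the row maxima of $\rho$ times the sum of its column maxima. The variation along a periodic line is at least twice the difference between its maximum and its mean. Hence $V=\sum_{\langle ij\rangle}|\rho_i-\rho_j|\ge4\sqrt Q-4/L$. Since $\sum_{\langle ij\rangle}(\phi_i\pm\phi_j)^2=4\pm\Gamma$, the Schwarz inequality gives

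$$16Q-32/L\le V^2\le(4-\Gamma)(4+\Gamma).\tag{22}$$

Three cases cover all possibilities.

(i) If $Q\le\frac15$, then $\Gamma\le4\sqrt{1-Q}+O(1/L)$. Hence $\mathcal G_f\ge0.04-O(1/L)$.

(ii) If $k,l$ are neighbours and $Q\le\frac14$, their bond does not contribute to $V$. The last factor in (22) may then be replaced by $4+\Gamma-4p\le4+\Gamma-4Q$. This gives $\Gamma\le2Q+2\sqrt{Q^2-8Q+4}+O(1/L)$. The resulting lower bound on $\mathcal G_f$ decreases on $[0,\frac14]$, and its endpoint value gives $\mathcal G_f\ge0.02-O(1/L)$.

(iii) Otherwise, either $k,l$ are neighbours and $p>\frac14$, or they are not neighbours and $p>\frac15$. We then use a different decomposition, into the two densities $\rho\pm\sigma(1_k-1_l)$ with equal weights. Uniformly in $\rho$,

$$\mathcal G_f=\sigma^2\Big[8-\frac{1_{k\sim l}}p-\frac{\Sigma}{4p^{3/2}}\Big]+O(\sigma^4),$$

where $\Sigma$ is the sum of $\phi_j$ over the bonds from $\{k,l\}$ to other sites $j$. For neighbours, $\Sigma\le\sqrt{6(1-2p)}$. For non-neighbours, which share at most two adjacent sites, $\Sigma\le\sqrt{12(1-2p)}$. The resulting bounds on the bracket increase with $p$. They equal $4-2\sqrt3$ at $p=\frac14$ and $\frac12$ at $p=\frac15$, respectively. A small fixed $\sigma$ therefore gives $\mathcal G_f\ge c$.

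The conclusion extends to all $\varepsilon\ge4$, since $\mathcal G_f$ is nondecreasing in $\varepsilon$. It also extends to approximate ties. Indeed, the map $v\mapsto\sum_iv_i^2/\sum_iv_i$ on nonnegative vectors is 2-Lipschitz in the 1-norm. So at $\varepsilon=4$ we have $|\mathcal G_f(\rho)-\mathcal G_f(\rho')|\le C\|\rho-\rho'\|_1^{1/2}$ for every $f$, and we may obtain $\rho'$ by averaging the two largest entries of $\rho$.

Now $\rho_{(1)}-\rho_{(2)}\le x_{(1)}-x_{(2)}+2|x-\rho|$. By (4) and (6), $U(x)\ge c$ whenever $x_{(1)}-x_{(2)}$ is below a small constant. In addition, $\delta\ge\varepsilon-4$ gives $U(x)\ge\varepsilon[(1-x_{(1)})^2+x_{(2)}^2]-4$. Combining the two bounds, we obtain an absolute constant $\beta>0$ such that

$$U(x)\ge\beta\varepsilon\,(1+x_{(1)}^2)\qquad\text{if }x_{(1)}-x_{(2)}\le\beta.\tag{23}$$

This applies in particular when $d\le d_0:=\beta^2\varepsilon/\omega$.

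The barrier is converted into exponential decay by Agmon's method [21], applied to the occupation numbers. For a bounded real function $\Theta(n)$ put $\Phi=e^\Theta\Psi$. The identity $\mathrm{Re}\langle e^{2\Theta}\Psi,(H-E_0)\Psi\rangle=0$ reads

$$\big\langle H_{tJ}+\varepsilon|x|^2-E_0\big\rangle_\Phi=\sum_{n,i}\cosh\big[\Theta(n+i)-\Theta(n)\big]\,R_{n,i}(\Phi).\tag{24}$$

For (21a), take $\Theta=-s\min(d,d_0)$ with $s>0$ and $\cosh s=1+\beta/4$. Assume first that $g\le\beta\varepsilon/4$. Adding a phonon changes $d$ by at most one, so (24), (3) and (4) give

$$\big\langle U-\tfrac12\beta\varepsilon(1+x_{(1)}^2)\big\rangle_\Phi\le0 .$$

Use (23) where $d\le d_0$. Elsewhere use $U\ge0$, $\Theta=-sd_0$ and (5). The result is $\Xi\le5e^{2s-2sd_0}$, which proves (21a) for small $\omega/\varepsilon$. For all other frequencies the trial states $e^{\mathrm iq\cdot r}\Psi$ give $W\le8\le2\varepsilon$, and it suffices to enlarge $C$.

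For (21b), put $\mu=\lfloor(1-2\sqrt\eta)^2\varepsilon/\omega\rfloor$ and $y=\sqrt{\omega\mu/\varepsilon}$. Let $\Lambda(m)=\frac12\ln(\mu^m/m!)$ for $m\le\mu$, and $\Lambda(m)=\Lambda(\mu)$ for $m>\mu$. Take $\Theta=\Lambda(n_{(2)})-\Lambda(n_{(1)})$.

Adding a phonon at $i$ changes exactly one entry of the ordered list of occupations, from $n_i$ to $n_i+1$. Writing $x'=x_i(n+i)$, we therefore have

$$2x'\cosh[\Theta(n+i)-\Theta(n)]\le v(x'),\qquad v(x')=\begin{cases}y+x'^2/y,&x'\le y,\\2x',&x'\ge y.\end{cases}$$

The function $v$ increases with slope at most 2. By (2), the right side of (24) is thus at most $\langle\varepsilon v(x_{(1)})+g\rangle_\Phi$. Together with $H_{tJ}-E_0\ge\varepsilon-4$, this yields

$$\langle\mathcal V\rangle_\Phi\le0,\qquad\mathcal V=\big[1-\max(x_{(1)},y)\big]^2+x_{(2)}^2-\eta .$$

Where $\mathcal V<\eta$, we have $\mathcal V\ge-\eta$, $n_{(1)}>\mu$ and $n_{(2)}\le m_0:=\lfloor2\eta\varepsilon/\omega\rfloor$. For small $\eta$ this region excludes $d\le1$. Everywhere else $\mathcal V\ge c\eta(1+x_{(1)}^2)$. Since $e^{2\Theta}\ge1/\mu$ for $d\le1$, it follows that

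$$\Xi\le C\mu\,\exp\big[2\Lambda(m_0)-2\Lambda(\mu)\big].$$

Stirling's bounds give $2\Lambda(\mu)\ge\mu-\ln(e\sqrt\mu)$ and $2\Lambda(m_0)\le m_0\ln(e\mu/m_0)\le C\sqrt\eta\,\varepsilon/\omega$. The prefactors can be absorbed in the exponent because $\sqrt\eta\,\varepsilon/\omega\ge(\varepsilon/\omega)^{3/4}$. This proves (21b). ∎

The leading exponent in (21b) is that of Holstein's small-polaron band [22]. It is obtained here as an upper bound for a hole in a fluctuating spin background, for any ratios $J/t$ and $\omega/t$.

The constants have not been optimized, so the bounds give no useful number at the parameters $J=0.4$, $\omega=0.8$ of [2]. We have not proved a lower bound on $\varepsilon_c(J)$ for $J>0$, and the true threshold may vanish faster than $J$. The two-hole and quarter-filled problems also studied in [2] are not treated here.
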